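\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textsc{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SOS}{\mathsf{SOS}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\lin}{\ell_{\mathtt{in}}}
\newcommand{\lout}{\ell_{\mathtt{out}}}
\newcommand{\Strong}{\mathsf{StrongInvSynth}}
\newcommand{\Weak}{\mathsf{WeakInvSynth}}

\title{A Short Proof of Semi-completeness\\ for Polynomial Invariant Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Fu, Goharshady and Goharshady gave a sound and semi-complete algorithm that generates polynomial invariants under compact pre-conditions. Their proof quotes Putinar's positivstellensatz, which holds the whole difficulty of semi-completeness. We give a short direct proof, for the same algorithm and under the same compactness condition, including its weak and recursive variants.

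Earlier proofs of the required certificates first certify that the variables lie in a ball and then prove a representation theorem. We replace both stages by one estimate on a high power of a single sum of squares. Its only input is one application of the Krivine--Stengle theorem. Some input of this kind is unavoidable, because semi-completeness implies Artin's solution of Hilbert's 17th problem. For programs over bounded reals, we remove this input too.
\end{abstract}

\section{Introduction}

\paragraph{Invariant Generation} An inductive invariant attaches assertions to the labels of a program so that they hold initially and survive every step. Template methods fix the shape of the assertions and solve for their coefficients. Col\'on, Sankaranarayanan and Sipma~\cite{CSS} did this for linear programs by Farkas' lemma, and Kapur~\cite{Kapur} for polynomial programs by quantifier elimination.

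\paragraph{The Theorem} The algorithm $\Strong$ of Chatterjee et al.~\cite{CFGG} proves an implication $\bigwedge_i g_i\ge0\Rightarrow g>0$ by finding an identity
\begin{equation}\tag{$\dagger$}\label{eq:cert}
g=\epsilon+h_0+\sum_{i=1}^m h_i\,g_i,
\end{equation}
where $\epsilon>0$ and the $h_i$ are sums of squares of degree at most a parameter $\Upsilon$. The main theorem of~\cite{CFGG} says that, under a compactness condition, this algorithm is sound, semi-complete and subexponential. Soundness is immediate, and the running time is that of the solver called in the last step~\cite{GV}. The substance is semi-completeness: the identities \eqref{eq:cert} exist once $\Upsilon$ is large. For this,~\cite{CFGG} quotes Putinar~\cite{Putinar}.

\paragraph{Our Contribution} We reprove the theorem without quoting Putinar's theorem or any other representation theorem for compact sets.
\begin{itemize}
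\item \emph{A one-stage proof.} Section~\ref{sec:math} constructs \eqref{eq:cert} in about a page. The new part is the proof of Lemma~\ref{lem:power}.
\item \emph{All variants.} We obtain the strong, weak and recursive theorems of~\cite{CFGG} (Theorems~\ref{thm:strong}--\ref{thm:rec}).
\item \emph{Cited results.} We cite the Krivine--Stengle theorem and the specification of the solver. Appendix~\ref{app:cited} shows that the first, or something as strong as Artin's theorem, is necessary. It also shows how to do without both over bounded reals.
\end{itemize}

\paragraph{Reading the Statement} Two terms need care, and we give each the meaning it has in the proof in~\cite{CFGG}. Semi-completeness concerns invariants whose implications remain true when their hypotheses are made non-strict. ``Subexponential'' refers to the bound of~\cite{GV}, which here is $2^{\mathrm{poly}}$, as opposed to doubly exponential. The stronger literal readings of both terms are false for this algorithm (Remarks~\ref{rem:robust} and~\ref{rem:time}).

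\paragraph{Techniques} To certify $F>0$, we consider $u=(1-\lambda F)^2+\lambda^2|x|^2$ for a small $\lambda>0$. The first summand makes a certificate for $u\le1$ into a certificate for $F$. The second makes the powers of $u$ dominate every polynomial, including the denominator in a Krivine--Stengle certificate. That denominator enters the bound on $u^k$ with an exponentially small coefficient, so it can be absorbed.

\subsection{Related works}

\paragraph{Positivstellens\"atze} Putinar's theorem builds on Schm\"udgen's~\cite{Sch91}, and both were first proved by functional analysis. Berr and W\"ormann~\cite{BW}, Schweighofer~\cite{Schw05} and Averkov~\cite{Averkov} gave algebraic or constructive proofs; see also~\cite{Marshall,SchwNotes}. Every proof we know under the compactness condition of~\cite{CFGG} uses the Krivine--Stengle theorem. The short ones then proceed in the two stages of Table~\ref{tab:comp}. The quickest second stage that we know applies Krivine--Stengle again and removes the new denominator by an iteration that relies on the first stage.

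\begin{table}[ht]
\centering\small
\begin{tabular}{|>{\raggedright\arraybackslash}p{3.1cm}|>{\raggedright\arraybackslash}p{5.6cm}|>{\raggedright\arraybackslash}p{5.6cm}|}
\hline
\textbf{Proof} & \textbf{Certifying a ball} & \textbf{Certifying the target}\\ \hline\hline
Schm\"udgen~\cite{Sch09,Sch20} & Krivine--Stengle, estimate on powers & Krivine--Stengle, separation of cones, moment argument\\ \hline
Berr--W\"ormann, as in~\cite{SchwNotes} & Krivine--Stengle, ring of bounded elements, W\"ormann's identity & Archimedean positivstellensatz\\ \hline
Averkov~\cite{Averkov} & Krivine--Stengle, bounds on monomials, W\"ormann's identity & Handelman's theorem, via P\'olya's theorem and Farkas' lemma\\ \hline
This work & not needed & Krivine--Stengle, estimate on powers\\ \hline
\end{tabular}
\caption{Ingredients of short proofs, apart from the passage from one constraint to several.}
\label{tab:comp}
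\end{table}

\paragraph{Comparison with~\cite{Sch09,Sch20}} Schm\"udgen's first stage is the closest earlier argument. Our inequality~\eqref{eq:decay} is his, and so is the idea of dominating the denominator by powers of a polynomial that grows at infinity. He concludes that this polynomial has \emph{some} certified bound and then starts the second stage. We build the target into the polynomial and use the geometric decay to certify the \emph{specific} bound~$1$, which finishes the proof. We have not found this shortcut in the literature. The passage from one constraint to several is not new: it is Schweighofer's~\cite[Lemma~8]{Schw05}, used as in~\cite{Averkov}.

\paragraph{Other Directions} Recent work gives sharp degree bounds when a ball is already certified~\cite{Optimal,ZG}. We do not bound $\Upsilon$. Wu et al.~\cite{Wu} synthesize invariants by semidefinite programming, again quoting Putinar's theorem.

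\section{Illustrative Example}

Suppose that a \textbf{skip} statement has the pre-condition $q:=(1-x^2)^3\ge0$, a constraint borrowed from Stengle~\cite{Stengle96}, and that we want the assertion $5-x^2>0$ after it. Write $a\preceq b$ if $b-a=h_0+h_1q$ for sums of squares $h_0,h_1$, and put $u=x^2/4$. The sum of squares $w=4(x^4-x^2+1)$ satisfies
\[
w\cdot(\tfrac12-u)=1+q .
\]
This shows that $u<\frac12$ under the pre-condition, but the denominator $w$ makes it useless to the algorithm.

The identity says that $1\preceq w/2$ and $uw\preceq w/2$. Iterating gives $u^k\preceq 2^{-k-1}w$. In the other direction, $w=4-16u+64u^2\preceq 68(1+u^k)$ for every $k\ge2$. At $k=7$ these combine to $u^7\preceq\frac12(1+u^7)$, that is, $u^7\preceq1$. The denominator has gone. Finally,
\[
7(1-u)=(1-u^7)+(1-u)^2(6+5u+4u^2+3u^3+2u^4+u^5)\succeq0,
\]
so $5-x^2=1+4(1-u)$ has the form \eqref{eq:cert} with $\epsilon=1$. The general proof is the same computation with a different $u$.

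\section{Polynomial Programs and Invariants}

\subsection{Syntax and Semantics}

We use the programs of~\cite{CFGG}, given by their control flow graphs. A function $f$ has finitely many labels, among them an entry $\lin^f$ and an exit $\lout^f$. Its set $\V^f$ of real variables includes its parameters, a read-only copy of each parameter, and a return variable $\ret^f$.

An \emph{ordinary transition} $(\ell,G,\alpha,\ell')$ consists of two labels, a conjunction $G$ of polynomial inequalities and a polynomial map $\alpha$. It leads from $(\ell,\nu)$ to $(\ell',\alpha(\nu))$ when the valuation $\nu$ satisfies $G$. This covers assignments, \textbf{skip}, \textbf{return} and non-deterministic choice. A test contributes one transition for each disjunct of its guard in disjunctive normal form. Calls are treated in Section~\ref{sec:rec}. A program is \emph{non-recursive} if it has one function and no calls.

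\subsection{Invariants}

\paragraph{Pre-conditions} Each label $\ell$ of $f$ carries a conjunction $\Pre(\ell)$ of non-strict polynomial inequalities over $\V^f$. Runs that violate it are disregarded. The \emph{compactness condition} requires each $\Pre(\ell)$ to contain an inequality $p_\ell\ge0$ whose solution set in $\R^{\V^f}$ is compact. Over \emph{bounded reals}, one can take $p_\ell=R^2-\sum_{v\in\V^f}v^2$.

\paragraph{Inductive Invariants} Let $\eta$ assign to each label a conjunction of $n$ strict polynomial inequalities of degree at most $d$. It is an \emph{inductive invariant} if the implications
\begin{align}
\Pre(\lin^f)&\Rightarrow\eta(\lin^f),\label{eq:init}\\
\Pre(\ell)\wedge\eta(\ell)\wedge G\wedge(\Pre(\ell')\circ\alpha)&\Rightarrow\eta(\ell')\circ\alpha\label{eq:cons}
\end{align}
hold for all valuations and all transitions $(\ell,G,\alpha,\ell')$. We call $\eta$ \emph{robust} if they hold even after every $>$ on their left-hand sides is replaced by $\ge$. A robust $\eta$ is inductive. We identify $\eta$ with its vector of coefficients.

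\paragraph{The Synthesis Problems} The \emph{strong} problem asks for a representative set of invariants. As in~\cite{CFGG}, this means a point from every connected component of the solution set of the constraints generated below. The \emph{weak} problem asks for an invariant maximizing a given linear or quadratic function of its coefficients.

\paragraph{Input Size} In statements about running time, the data are rational, $d$ and $\Upsilon$ are constants, and $n$ is in unary. The input is the graph together with its pre-conditions. Its polynomials, including those of $\Pre(\ell')\circ\alpha$, are written out as sums of monomials.

\section{Invariants for Non-recursive Programs}

\subsection{Mathematical Tools and Lemmas}\label{sec:math}

Let $x=(x_1,\dots,x_r)$ and $|x|^2=\sum_i x_i^2$, and let $\SOS$ be the set of sums of squares in $\R[x]$. Given $q\in\R[x]$, put
\[
K=\{x\in\R^r: q(x)\ge0\},\qquad T=\SOS+\SOS\cdot q,\qquad a\preceq b\iff b-a\in T .
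\]
The set $T$ is closed under sums, and under products because $q^2\in\SOS$. So inequalities $\preceq$ can be chained, added, and multiplied by elements of $T$.

We use the following classical fact. It does not involve compactness, and its conclusion has a denominator.

\begin{theorem}[Krivine~\cite{Krivine}, Stengle~\cite{Stengle}; see {\cite[Theorem~2.2.1]{Marshall}}]\label{thm:ks}
If $p\in\R[x]$ is positive on $K$, then $wp=1+t$ for some $w,t\in T$.
\end{theorem}

The next lemma is Schm\"udgen's theorem for one constraint. Its proof is the core of this paper.

\begin{lemma}\label{lem:power}
If $K$ is compact and $F\in\R[x]$ is positive on $K$, then $F\in T$.
\end{lemma}

\begin{proof}
For $\lambda>0$, consider the sum of squares
\[
u=(1-\lambda F)^2+\lambda^2|x|^2=1-2\lambda F+\lambda^2(F^2+|x|^2).
\]
By compactness, we can fix $\lambda$ so small that $u<1$ on $K$, and then $\rho\in(0,1)$ with $u<\rho$ on $K$. For all integers $a,b\ge0$,
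\[
(1-u^a)(1-u^b)=(1-u)^2\Big(\sum_{i<a}u^i\Big)\Big(\sum_{i<b}u^i\Big)\succeq0 .
\]
Taking $b=k-a$, or taking $b=1$ and summing over $0\le a<k$, gives respectively
\begin{equation}\label{eq:powers}
u^a\preceq1+u^k\quad(0\le a\le k),\qquad\qquad 1-u^k\preceq k(1-u).
\end{equation}
Since $1-u\preceq2\lambda F$, it suffices to find one $k\ge1$ with $u^k\preceq1$.

Theorem~\ref{thm:ks}, applied to $\rho-u$, gives $w,t\in T$ with $\rho w=1+t+uw$. Hence $1\preceq\rho w$ and $uw\preceq\rho w$, so for every $k$,
\begin{equation}\label{eq:decay}
u^k\preceq\rho\,u^kw\preceq\rho^{k+1}w .
\end{equation}
We also have $x_i^2\preceq\lambda^{-2}u$, so every monomial $x^\beta$ satisfies
\[
\pm2x^\beta\preceq1+x^{2\beta}\preceq1+\lambda^{-2|\beta|}u^{|\beta|}.
\]
Sum over the terms of $w$ and use~\eqref{eq:powers}. This gives a constant $C>0$, independent of $k$, with $w\preceq C(1+u^k)$ for all $k\ge\deg w$. Choose such a $k\geq 1$ with $C\rho^{k+1}\le\frac12$. Then~\eqref{eq:decay} gives $u^k\preceq\frac12(1+u^k)$, that is, $u^k\preceq1$.
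\end{proof}

Putinar's theorem now follows by Schweighofer's device. Write $M(g_1,\dots,g_m)=\SOS+\sum_i\SOS\cdot g_i$.

\begin{lemma}\label{lem:cert}
Suppose that $M=M(g_1,\dots,g_m)$ contains a polynomial $q$ for which $K$ is compact. If $g>0$ wherever all $g_i\ge0$, then $g-\epsilon\in M$ for some $\epsilon>0$. In other words, \eqref{eq:cert} holds with $h_i\in\SOS$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $cg_i\le1$ on $K$ for all $i$, and put
\[
F_j=g-\sum_{i=1}^m(1-cg_i)^{2j}g_i .
\]
At each point of $K$, the sequence $F_j$ is non-decreasing. Its limit is $g>0$ if all $g_i\ge0$ there, and is $+\infty$ otherwise. The relatively open sets $\{F_j>0\}\cap K$ therefore increase and cover $K$, so one of them equals $K$. For this $j$ and a small $\epsilon>0$, we have $F_j-\epsilon>0$ on $K$. By Lemma~\ref{lem:power}, $F_j-\epsilon\in T\subseteq M$. Since $g-F_j\in M$, we get $g-\epsilon\in M$.
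\end{proof}

\subsection{Strong Invariant Synthesis}

\paragraph{The $\Strong$ Algorithm} We recall the four steps from~\cite{CFGG}.

\smallskip\noindent\textbf{Step 1) Templates.} Treat all coefficients of $\eta$ as unknowns.

\smallskip\noindent\textbf{Step 2) Constraint pairs.} For each implication \eqref{eq:init} or \eqref{eq:cons} and each conjunct $g>0$ of its conclusion, form the pair $(\bigwedge_i g_i\ge0,\ g)$, where the $g_i$ are the polynomials in its hypothesis. The pair \emph{holds} if $g>0$ wherever all $g_i\ge0$. By definition, all pairs hold exactly when $\eta$ is robust.

\smallskip\noindent\textbf{Step 3) The quadratic system.} For each pair, write \eqref{eq:cert} with an unknown $\epsilon$ and unknown polynomials $h_i$ of degree at most $\Upsilon$. Let $y$ be the vector of monomials of degree at most $\Upsilon/2$. Require $h_i=y^{\top}L_iL_i^{\top}y$, where $L_i$ is an unknown lower-triangular matrix with non-negative diagonal. Express $\epsilon>0$ by $\epsilon\ge0$ and $\epsilon z=1$, with $z$ a new unknown. Comparing coefficients gives a system $S_\Upsilon$ of constraints of degree at most two.

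The condition on $h_i$ says exactly that $h_i\in\SOS$. One direction is $h_i=|L_i^{\top}y|^2$. For the other, leading forms of squares cannot cancel, so a sum of squares of degree at most $\Upsilon$ is $y^{\top}Qy$ with $Q$ positive semi-definite. Such a $Q$ has a Cholesky factorization.

\smallskip\noindent\textbf{Step 4) Solving.} Run the following solver on $S_\Upsilon$, and output the $\eta$-part of each point it returns.

\begin{theorem}[Grigor'ev and Vorobjov~\cite{GV}]\label{thm:gv}
Consider $k$ non-strict polynomial inequalities in $N$ unknowns, of degree less than $D$ and with integer coefficients of at most $B$ bits. A finite set of solutions that meets every connected component of the real solution set can be computed in time polynomial in $B(kD)^{N^2}$.
\end{theorem}

\begin{lemma}[Soundness]\label{lem:sound}
The $\eta$-part of any solution of $S_\Upsilon$ is robust, and hence inductive.
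\end{lemma}

\begin{proof}
Wherever all $g_i\ge0$, identity \eqref{eq:cert} gives $g\ge\epsilon>0$. So every pair holds.
\end{proof}

\begin{lemma}[Semi-completeness]\label{lem:complete}
Under the compactness condition, every robust $\eta$ extends to a solution of $S_\Upsilon$ for all sufficiently large $\Upsilon$.
\end{lemma}

\begin{proof}
Substitute $\eta$ into the pairs. Each pair holds and has some $p_\ell\ge0$ among its hypotheses, so Lemma~\ref{lem:cert} with $q=p_\ell$ provides \eqref{eq:cert}. There are finitely many pairs. Any $\Upsilon$ bounding the degrees of all the resulting $h_i$ will do.
\end{proof}

\begin{theorem}[Strong Invariant Synthesis]\label{thm:strong}
For a non-recursive program whose pre-condition satisfies the compactness condition, $\Strong$ solves the strong problem in subexponential time in the sense of~\cite{GV}. It is sound and semi-complete. Precisely:
\begin{enumerate}
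\item[(i)] every output is an inductive invariant;
\item[(ii)] $\eta$ extends to a solution of $S_\Upsilon$ for all large $\Upsilon$ if and only if it is robust;
\item[(iii)] Steps 1--3 take polynomial time, and Step 4 meets every component of the solution set of $S_\Upsilon$ in time polynomial in $B(3k)^{N^2}$, where $B$, $k$ and $N$ are polynomial in the input size.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:sound} and~\ref{lem:complete} give (i) and (ii). For fixed $d$ and $\Upsilon$, there are polynomially many pairs, and each template and each $h_i$ has polynomially many coefficients. Substituting $\alpha$ into a template multiplies at most $d$ input polynomials at a time. So $S_\Upsilon$ is built in polynomial time. Clear denominators, write each equation as two inequalities, and apply Theorem~\ref{thm:gv} with $D=3$ to get (iii).
\end{proof}

\begin{remark}[Robustness]\label{rem:robust}
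Semi-completeness is stated in~\cite{CFGG} for inductive invariants with \emph{positivity witnesses}, meaning that each conclusion holds with some margin $\delta>0$. The proof there takes such invariants to satisfy the pairs, that is, to be robust. This can fail. Over bounded reals with $R=2$, consider $x:=1;\ \textbf{skip}$. Put $x^2(2x-1)>0$ before the \textbf{skip}, $4x-1>0$ after it, and $1>0$ elsewhere. This is inductive with margin $\frac12$, but one pair fails at the origin, so no $S_\Upsilon$ admits it. Thus (ii) is the strongest true form of the claim.

Little is lost when guards are read as non-strict, as Step~2 reads them. If $\eta$ is then inductive with margin $\delta$, subtracting $\delta$ from each of its polynomials gives a robust invariant that implies $\eta$. Indeed, $e-\delta\ge0$ implies $e>0$ for each such polynomial $e$.
\end{remark}

\begin{remark}[Complexity]\label{rem:time}
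The bound in (iii) is $2^{\mathrm{poly}}$. It cannot be $2^{o(j)}$ on programs with $O(j)$ statements. Over bounded reals and with $n=1$, take $j$ consecutive copies of
\[
\textbf{while } 0\ge1 \textbf{ do while } 1\ge0 \textbf{ do skip od od}.
\]
In each copy, put either $1>0$ or $-1>0$ at both labels of the inner loop. Put $1>0$ elsewhere. Every pair with conclusion $-1$ has the hypothesis $-1\ge0$, and $-1=1+2\cdot(-1)$, so all $2^j$ choices extend to solutions. In any solution, the constant term at the head of an inner loop is non-zero: otherwise, following the pairs around that loop at the origin would give $0>0$. So there are at least $2^j$ components, and the output must represent each of them.
\end{remark}

\subsection{Weak Invariant Synthesis}

The algorithm $\Weak$ replaces Step 4 by maximizing the objective subject to $S_\Upsilon$. This is a quadratically constrained linear program (QCLP), since a quadratic objective can be replaced by a new unknown constrained to equal it.

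\begin{theorem}[Weak Invariant Synthesis]\label{thm:weak}
Under the hypotheses of Theorem~\ref{thm:strong}, $\Weak$ is a polynomial-time reduction to QCLP. Every feasible point gives an inductive invariant, and every robust invariant is feasible for all large $\Upsilon$. In particular, the optimal values converge to the supremum of the objective over robust invariants.
\end{theorem}

\begin{proof}
The feasible set is the solution set of $S_\Upsilon$, so Lemmas~\ref{lem:sound} and~\ref{lem:complete} and the count in Theorem~\ref{thm:strong} apply.
\end{proof}

\section{Invariants for Recursive Programs}\label{sec:rec}

Each function $f$ now also has a \emph{post-condition} $\mu(f)$. This is a conjunction of $n$ strict inequalities of degree at most $d$ in $\ret^f$ and the copies of the parameters. Following~\cite{CFGG}, $(\mu,\eta)$ is a \emph{recursive inductive invariant} if \eqref{eq:init} holds for every function, \eqref{eq:cons} holds for every ordinary transition, and the following implications hold.
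\begin{itemize}
\item \emph{Returns.} For a return statement at $\ell$ in $f$, with update $\alpha$,
\[
\Pre(\ell)\wedge\eta(\ell)\wedge(\Pre(\lout^f)\circ\alpha)\Rightarrow\mu(f)\circ\alpha .
\]
\item \emph{Calls.} For a call $v_0:=f'(v_1,\dots,v_j)$ leading from $\ell$ to $\ell'$ in $f$,
\[
\Pre(\ell)\wedge\eta(\ell)\wedge\Pre(\lin^{f'})\theta\wedge\mu(f')[\ret^{f'}\leftarrow v_0^*]\theta\wedge\Pre(\ell')^*\Rightarrow\eta(\ell')^* .
\]
Here $v_0^*$ is a fresh variable, and a star on a formula replaces $v_0$ by $v_0^*$. The substitution $\theta$ replaces the parameters of $f'$ and their copies by the arguments, and the other variables of $f'$ by their initial value $0$.
\end{itemize}
Robustness is defined as before. The recursive algorithms add templates for $\mu$ in Step 1 and pairs for these implications in Step 2.

\begin{theorem}[Recursive Invariant Synthesis]\label{thm:rec}
Theorems~\ref{thm:strong} and~\ref{thm:weak} hold for recursive programs and the recursive algorithms, with $(\mu,\eta)$ in place of $\eta$.
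\end{theorem}

\begin{proof}
Soundness and the size count are unchanged, and so is semi-completeness for all pairs except those of calls. A call pair has the extra variable $v_0^*$, so $p_\ell\ge0$ need not define a compact set. Let $M$ be generated by the hypotheses of the pair, which include $p_\ell$ and $p_{\ell'}^*$. Apply Lemma~\ref{lem:power} to each of these two polynomials in its own variables. For large $R$, it shows that $M$ contains both $b=R^2-\sum_{v\in\V^f}v^2$ and $b^*$. Hence $M$ contains
\[
q=b+b^*+\sum_{v\in\V^f\setminus\{v_0\}}v^2=2R^2-(v_0^*)^2-\sum_{v\in\V^f}v^2 .
\]
This $q$ defines a ball in all the variables of the pair, so Lemma~\ref{lem:cert} applies.
\end{proof}

\section{Conclusion}

The semi-completeness theorem of~\cite{CFGG} follows from one Krivine--Stengle certificate and one estimate on powers. It needs no separate certificate for a ball and no Archimedean representation theorem. The argument is qualitative, and it says nothing about how large $\Upsilon$ must be in practice.

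\begin{thebibliography}{99}\small
\bibitem{Averkov} G.~Averkov. Constructive proofs of some positivstellens\"atze for compact semialgebraic subsets of $\R^d$. \emph{J. Optim. Theory Appl.} 158, 2013. arXiv:1201.4066.
\bibitem{BW} R.~Berr and T.~W\"ormann. Positive polynomials on compact sets. \emph{Manuscripta Math.} 104:135--143, 2001.
\bibitem{CFGG} K.~Chatterjee, H.~Fu, A.~K.~Goharshady and E.~K.~Goharshady. Polynomial invariant generation for non-deterministic recursive programs. \emph{PLDI}, 2020. arXiv:1902.04373.
\bibitem{CSS} M.~Col\'on, S.~Sankaranarayanan and H.~Sipma. Linear invariant generation using non-linear constraint solving. \emph{CAV}, 2003.
\bibitem{GKV} S.~Gribling, E.~de~Klerk and J.~Vera. Revisiting the convergence rate of the Lasserre hierarchy for polynomial optimization over the hypercube. arXiv:2505.00544.
\bibitem{GV} D.~Yu.~Grigor'ev and N.~N.~Vorobjov. Solving systems of polynomial inequalities in subexponential time. \emph{J. Symbolic Comput.} 5:37--64, 1988.
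\bibitem{Kapur} D.~Kapur. Automatically generating loop invariants using quantifier elimination. \emph{ACA}, 2004.
\bibitem{Krivine} J.-L.~Krivine. Anneaux pr\'eordonn\'es. \emph{J. Analyse Math.} 12:307--326, 1964.
\bibitem{Marshall} M.~Marshall. \emph{Positive Polynomials and Sums of Squares}. AMS, 2008.
\bibitem{Putinar} M.~Putinar. Positive polynomials on compact semi-algebraic sets. \emph{Indiana Univ. Math. J.} 42:969--984, 1993.
\bibitem{Sch91} K.~Schm\"udgen. The $K$-moment problem for compact semi-algebraic sets. \emph{Math. Ann.} 289:203--206, 1991.
\bibitem{Sch09} K.~Schm\"udgen. Noncommutative real algebraic geometry: some basic concepts and first ideas, Section~5.3. arXiv:0709.3170.
\bibitem{Sch20} K.~Schm\"udgen. Ten lectures on the moment problem, Proposition~4.22. arXiv:2008.12698.
\bibitem{Schw05} M.~Schweighofer. Optimization of polynomials on compact semialgebraic sets. \emph{SIAM J. Optim.} 15:805--825, 2005.
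\bibitem{SchwNotes} M.~Schweighofer. Real algebraic geometry, positivity and convexity, Sections~4.2--4.3. arXiv:2205.04211.
\bibitem{Stengle} G.~Stengle. A Nullstellensatz and a Positivstellensatz in semialgebraic geometry. \emph{Math. Ann.} 207:87--97, 1974.
\bibitem{Stengle96} G.~Stengle. Complexity estimates for the Schm\"udgen Positivstellensatz. \emph{J. Complexity} 12:167--174, 1996.
\bibitem{Optimal} A.~Taveira Blomenhofer et al. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638.
\bibitem{Wu} H.~Wu, Q.~Wang, B.~Xue, N.~Zhan, L.~Zhi and Z.-H.~Yang. Synthesizing invariants for polynomial programs by semidefinite programming. arXiv:2310.11133.
\bibitem{ZG} Y.~Zhao and T.~Gan. Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares. arXiv:2610.26976.
\end{thebibliography}

\appendix
\section{The Role of the Two Cited Theorems}\label{app:cited}

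The proofs above do not use this appendix.

\subsection{Semi-completeness Implies Artin's Theorem}

Let $H\ne0$ be a non-negative form of degree at least $4$ in the variables $x$ of a program made of \textbf{skip} statements. Take $q=1-|x|^2-H\ge0$ as the pre-condition at every label; it defines a compact set. Put $2-|x|^2>0$ at one inner label and $1>0$ elsewhere. This invariant is robust, so semi-completeness gives $2-|x|^2=h_0+h_1q$ with $h_0,h_1\in\SOS$. Here $h_1\ne0$, since $2-|x|^2\notin\SOS$.

Comparing leading forms gives $h_0^{\mathrm{top}}=h_1^{\mathrm{top}}H$. The leading form of a sum of squares is a sum of squares, so $H$ is a sum of squares of rational functions. Any proof of Theorem~\ref{thm:strong} must therefore contain or cite a solution of Hilbert's 17th problem. Theorem~\ref{thm:ks} is the standard form of that solution.

\subsection{Bounded Reals without Krivine--Stengle}

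Over bounded reals, we only need Lemma~\ref{lem:cert} for $q=R^2-|x|^2$. This includes call pairs, for which $b$ and $b^*$ are already hypotheses. Other short proofs are known in this case, for example through P\'olya's theorem~\cite{Schw05}. The one below reuses our $u$. It combines the certificates for Chebyshev polynomials in~\cite{GKV} with the familiar power trick behind the spectral radius formula.

\begin{proposition}\label{prop:ball}
For $q=R^2-|x|^2$, Lemma~\ref{lem:cert} can be proved without Theorem~\ref{thm:ks}.
\end{proposition}

\begin{proof}
Rescale so that $R=1$; then $x_i^2\preceq1$. In the proof of Lemma~\ref{lem:cert}, use the cube $[-1,1]^r$ in place of $K$, so that $F=F_j-\epsilon$ is positive on the cube. Choose $u$ as in Lemma~\ref{lem:power}, with $0\le u<\rho<1$ on the cube. By~\eqref{eq:powers}, we again only need $u^k\preceq1$ for one $k\geq1$.

The Chebyshev polynomial $\tau_a$, defined by $\tau_a(\cos\phi)=\cos a\phi$, satisfies $1-\tau_a(x_i)^2=(1-x_i^2)\,U(x_i)^2$ for a polynomial $U$. So $\tau_\beta=\prod_i\tau_{\beta_i}(x_i)$ satisfies $\tau_\beta^2\preceq1$, and hence $\pm2\tau_\beta\preceq1+\tau_\beta^2\preceq2$. Expand $u^k=\sum_\beta c_\beta\tau_\beta$. There are at most $(1+k\deg u)^r$ terms. The $c_\beta$ are the cosine coefficients of $u(\cos\phi_1,\dots,\cos\phi_r)^k$, so $|c_\beta|\le2^r\rho^k$. Thus $u^k\preceq\sum_\beta|c_\beta|\le2^r(1+k\deg u)^r\rho^k\le1$ for large $k$.
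\end{proof}

\subsection{Bounded Reals without the Solver}

The solver is needed to meet every component of $S_\Upsilon$ for a \emph{fixed} $\Upsilon$. It is not needed for the time bound, or for eventually representing every component of the set of robust invariants. Replace Step~4 by exhaustive search, as follows. Write $h_i=y^{\top}Q_iy$ with $Q_i$ symmetric. Let the template coefficients, the $\epsilon$'s and the entries of the $Q_i$ range over all rationals with numerator and denominator at most $\Upsilon$ in absolute value. Keep the choices for which \eqref{eq:cert} holds, $\epsilon>0$, and every $Q_i$ is positive semi-definite. Gaussian elimination tests the last condition.

\begin{proposition}
Over bounded reals with rational data, this search is sound and takes time $2^{\mathrm{poly}}$. Every connected component of the set of robust invariants contains an output for all large $\Upsilon$.
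\end{proposition}

\begin{proof}
Soundness is proved as in Lemma~\ref{lem:sound}. For the time bound, there are polynomially many unknowns, each with a constant number of values.

A pair holds exactly when $\max(g,-g_1,\dots,-g_m)$ has a positive minimum on the ball given by the pre-conditions. This minimum is continuous in the template coefficients. So the robust invariants form an open set, and each component contains a rational point.

For such a point, run the proof of Proposition~\ref{prop:ball} with rational $R$, $c$, $\epsilon$ and $\lambda$, enlarging $R$ if necessary. All identities used then have rational coefficients. Each $h_i$ is therefore a non-negative rational combination of squares of rational polynomials, which gives rational positive semi-definite matrices $Q_i$. The search finds them once $\Upsilon$ exceeds all the degrees, numerators and denominators involved.
\end{proof}

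\end{document}
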